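\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\eps=\varepsilon
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of the cycle decomposition threshold]{A short proof of the cycle decomposition threshold for $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piga and Sanhueza-Matamala proved that the minimum codegree threshold for decomposing a $3$-graph into tight cycles of length $\ell$ is $2/3$, provided that $\ell\ge 9$ is a multiple of $3$ or $\ell\ge 10^7$.
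We give a short proof in which iterative absorption is replaced by one explicit absorber.
The proof also lowers $10^7$ to $100$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cycle decompositions}

For $\ell\ge4$, the \emph{tight cycle} $C_\ell$ is the $3$-uniform hypergraph, or $3$-graph, on $\ell$ cyclically ordered vertices whose edges are the triples of consecutive vertices.
All cycles and paths in this paper are tight.
A $3$-graph is \emph{$C_\ell$-decomposable} if its edges can be partitioned into copies of $C_\ell$.
Such a $3$-graph is \emph{$C_\ell$-divisible}: it has a multiple of $\ell$ edges, and every vertex has degree divisible by $3$.

The converse holds when every pair of vertices lies in enough edges.
Write $\delta_2(H)$ for the \emph{minimum codegree} of $H$, the least number of edges containing a given pair.
Let $\delta_{C_\ell}(n)$ be the least $d$ for which every $C_\ell$-divisible $3$-graph $H$ with $n$ vertices and $\delta_2(H)\ge d$ is $C_\ell$-decomposable, and put $\delta_{C_\ell}=\limsup_{n\to\infty}\delta_{C_\ell}(n)/n$.

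The work of Glock, K\"uhn, Lo, and Osthus~\cite{GKLO} on hypergraph designs gives $\delta_{C_\ell}<1$.
Piga and Sanhueza-Matamala~\cite{PS} determined the threshold for all but finitely many $\ell$, by proving the following theorem with $10^7$ in place of $100$.

\begin{theorem}\label{thm:main}
If $\ell\ge9$ is divisible by $3$, or if $\ell\ge100$, then $\delta_{C_\ell}=2/3$.
\end{theorem}

Lo, Piga, and Sanhueza-Matamala~\cite{LPS} later extended the upper bound to long cycles of every uniformity.
These are the two proofs known to us, and both use iterative absorption.
In~\cite{PS}, the uncovered edges are pushed through a nested sequence of vertex sets, with three rounds of covering at each level.
That argument draws on the fractional decomposition theorem of Joos and K\"uhn~\cite{JK}, the matching theorem of Alon and Yuster~\cite{AY}, and Thomassen's theorem on path decompositions~\cite{Thomassen}.

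Our proof needs neither the iteration nor these three theorems, and it quotes no result from~\cite{PS} or~\cite{LPS}.
Its external ingredients are Chernoff's inequality, Brouwer's fixed point theorem, Erd\H{o}s's theorem on complete tripartite subgraphs, and the basic weighted form of the R\"odl nibble.

\subsection{The proof and its sources}

We reserve a sparse random subgraph $X$, together with a subgraph $A$ that absorbs every divisible part of $X$.
We pack cycles into the rest, cover what is missed with the help of $X$, and absorb the unused edges of $X$.
This outline is the \emph{refined absorption} of Delcourt and Postle~\cite{DP}.
So are the ideas of cutting the remainder into bounded divisible pieces with private absorbers, and of passing residues along a list.
Their absorber theorem concerns cliques in almost complete hypergraphs, and it is proved by induction on the uniformity and an iterated refinement.
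We do not use it.

Three arguments make the proof short.
\begin{enumerate}[(i)]
\item One identity in an abelian group (Lemma~\ref{lem:switch}) explains how degrees divisible by $3$ are used.
It replaces the case analysis that produces the `sea of triangles' in~\cite{PS}.
\item The same identity lets us write down $A$ directly, with one piece of bounded size for each edge of $X$ (Section~\ref{sec:omni}).
A deterministic greedy algorithm embeds it.
\item A fixed point argument gives the approximate decomposition into long cycles (Section~\ref{sec:packing}).
It needs no mixing estimates, and it is the source of the bound $100$.
\end{enumerate}

Several devices are taken from~\cite{PS} and proved again here: the invariant behind the lower bound, the short paths in Section~\ref{sec:covering}, and the cones, the passage through tours and the ladder in Section~\ref{sec:absorbing}.
Our boundary is an algebraic form of the residual digraph of~\cite{PS}.
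The ladder is a transformer in the sense of Barber, K\"uhn, Lo, and Osthus~\cite{BKLO}, and our greedy embedding is in the spirit of those in~\cite{BKLO,GKLO}.
Random walks were applied to fractional cycle decompositions in~\cite{JK}, and the shape of our connecting walks is due to Reiher (see~\cite[Lemma~2.3]{JK}).

\subsection{Organisation of the paper}

Section~\ref{sec:lower} contains the lower bound.
In Section~\ref{sec:proof} we deduce the upper bound from three lemmata.
We collect our tools in Section~\ref{sec:tools}, and prove the three lemmata in Sections~\ref{sec:packing}--\ref{sec:absorbing}.
Section~\ref{sec:final} discusses the remaining lengths.

\subsection{Notation}

We identify a $3$-graph with its edge set, and write $xy$ and $xyz$ for unordered pairs and triples.
For a vertex set $S$, $\deg_H(S)$ is the number of edges containing $S$; thus $\deg_H(\varnothing)=|H|$.
The \emph{neighbourhood} of a pair is $N(xy)=\{z: xyz\in H\}$, and $\Delta_2(H)$ is the maximum codegree.
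We abbreviate $C_\ell$-divisible and $C_\ell$-decomposable to \emph{divisible} and \emph{decomposable}.

A \emph{walk} is a sequence of vertices in which any three consecutive terms form an edge.
It is \emph{closed} if this also holds cyclically.
A \emph{tour} is a closed walk that repeats no edge, and a \emph{path} is a walk that repeats no vertex.
The \emph{ends} of a path $v_1\dotsm v_k$ are the pairs $v_1v_2$ and $v_{k-1}v_k$.
We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$.
Constants in $O(\cdot)$ depend only on $\ell$.

\section{Lower bounds}\label{sec:lower}

The following is a variant of the construction in~\cite{PS}.

\begin{lemma}\label{lem:lower}
Let $\ell\ge4$ and $n=9k$ with $k\ge\ell+4$.
There is a divisible $3$-graph $H$ on $n$ vertices with $\delta_2(H)\ge 2n/3-3$ that is not decomposable.
\end{lemma}

\begin{proof}
Take disjoint sets $V_0,V_1,V_2$ of size $3k$, and let $H_0$ consist of all triples that miss at least one of them.
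The \emph{type} of an edge lists the classes of its vertices.
Every degree in $H_0$ equals $\binom{n-1}{2}-9k^2\equiv1\pmod3$.
Delete a perfect matching with one edge of each of the types $001$, $112$, $220$ and all other edges inside classes.
Then delete a cycle in $V_0$ whose vertices lie in distinct matching edges, choosing its length in $\{4,\dots,\ell+3\}$ so that a multiple of $\ell$ edges remains.
The resulting $H$ is divisible and has $\delta_2(H)\ge 2n/3-3$.

Let $\omega(x,y)$ be $1$ on $V_1\times V_2$, $-1$ on $V_2\times V_1$, and $0$ elsewhere.
For any ordering $(x,y,z)$ of an edge of $H$, the residue of $\omega(y,z)-\omega(x,y)$ modulo $3$ is $1$ for type $112$, $-1$ for type $122$, and $0$ otherwise.
These differences sum to zero around a cycle.
So in a decomposable subgraph of $H$ the numbers of edges of types $112$ and $122$ are congruent modulo $3$.
In $H_0$ these numbers are equal, so in $H$ they differ by one.
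\end{proof}

\section{Absorption in one step: proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a $3$-graph on $n$ vertices \emph{$\alpha$-rich} if any three pairs of vertices, not necessarily distinct, have at least $\alpha n$ common neighbours.
A minimum codegree of $(2/3+\eps)n$ makes a $3$-graph $3\eps$-rich.
In the next three lemmata, all $3$-graphs are on the same set of $n$ vertices.

\begin{lemma}[Packing Lemma]\label{lem:packing}
Let $\ell$ be as in Theorem~\ref{thm:main}, and let $1/n\ll\gamma,1/\ell$.
If $\delta_2(H)\ge2n/3$, then some decomposable subgraph of $H$ contains all but at most $\gamma n^3$ of its edges.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:covering}
Let $\ell\ge7$ and $1/n\ll\gamma\ll\alpha,1/\ell$.
Let $R$ and $X$ be edge-disjoint, with $|R|\le\gamma n^3$ and $X$ $\alpha$-rich.
Then there is a decomposable $F$ with $R\subseteq F\subseteq R\cup X$.
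\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:absorbing}
Let $\ell\ge7$ and $1/n\ll p\ll\alpha,1/\ell$.
Let $G$ and $X$ be edge-disjoint, with $G$ $\alpha$-rich and $\Delta_2(X)\le2pn$, and suppose that any three pairs have a common neighbour in $X$.
Then there is $A\subseteq G$ with $\Delta_2(A)\le\alpha n$ such that $A\cup L$ is decomposable for every divisible $L\subseteq X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $\delta_{C_\ell}\ge2/3$.
For the upper bound, fix $\eps>0$ and let $1/n\ll\gamma\ll p\ll\eps,1/\ell$.
Let $H$ be a divisible $3$-graph on $n$ vertices with $\delta_2(H)\ge(2/3+2\eps)n$.

Put each edge of $H$ into $X$ independently with probability $p$.
Any three pairs have at least $6\eps n$ common neighbours in $H$, and these remain common neighbours in $X$ independently, each with probability at least $p^3$.
By Chernoff's inequality and a union bound, we can fix an $\eps p^3$-rich $X$ with $\Delta_2(X)\le2pn$.

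Since $H\setminus X$ is $\eps$-rich, Lemma~\ref{lem:absorbing} gives an absorber $A\subseteq H\setminus X$ with $\Delta_2(A)\le\eps n$.
Taking $L=\varnothing$ shows that $A$ is decomposable.
The $3$-graph $H\setminus(X\cup A)$ has minimum codegree at least $2n/3$.
By Lemma~\ref{lem:packing}, it splits into a decomposable $F_0$ and a remainder $R$ with $|R|\le\gamma n^3$.
Lemma~\ref{lem:covering} gives a decomposable $F_1$ with $R\subseteq F_1\subseteq R\cup X$.

Now $H$ is the edge-disjoint union of $F_0$, $F_1$, $A$ and $L=X\setminus F_1$.
As $H$, $F_0$, $F_1$ and $A$ are divisible, so is $L$.
Hence $A\cup L$ is decomposable, and so is $H$.
\end{proof}

\section{Useful tools}\label{sec:tools}

\subsection{Two classical theorems}

These are used only for the Packing Lemma.
The second is a special case of Kahn's weighted version of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
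Let $1/n\ll\gamma,1/t$.
Every $3$-graph with $n$ vertices and at least $\gamma n^3$ edges contains a complete tripartite $3$-graph with parts of size $t$.
\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Let $\sigma\ll\gamma,1/\ell$, and let $\mathcal H$ be an $\ell$-uniform hypergraph with non-negative edge weights.
Suppose that the edges containing any given vertex have total weight in $[1-\sigma,1]$, and that those containing any two given vertices have total weight at most $\sigma$.
Then $\mathcal H$ has a matching that covers all but at most $\gamma|V(\mathcal H)|$ vertices.
\end{theorem}

\subsection{Greedy embeddings}

We will build our structures on new, abstract vertices, and map them into the host $3$-graph afterwards.

\begin{definition}
Let $A$ be a $3$-graph and $V\subseteq V(A)$.
Call the vertices outside $V$ \emph{free}.
We say $A$ is \emph{degenerate over $V$} if every edge has a free vertex and, in some ordering of $V(A)$ that starts with $V$, each free vertex is last in at most three edges.
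It is a \emph{$D$-template over $V$} if it also comes with a family of vertex sets, called \emph{bags}, such that
\begin{enumerate}[(T1)]
\item each bag has at most $D$ vertices, and each free vertex is in at most two bags, and
\item for each free vertex, the edges in which it is last lie in a common bag.
\end{enumerate}
\end{definition}

If every edge has a free vertex and all free vertices have degree at most $3$, then any ordering of the free vertices shows degeneracy.
If $A$ is degenerate over $V$ and $A'$ is degenerate over $V(A)$, then $A$ and $A'$ are edge-disjoint and $A\cup A'$ is degenerate over $V$.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Let $1/n\ll\beta\ll\alpha,1/D$, and let $G$ be an $\alpha$-rich $3$-graph on a set $V$ of $n$ vertices.
Let $A$ be a $D$-template over $V$ such that
\begin{equation}\label{eq:sparse}
\deg_A(S)\le(\beta n)^{3-|S|}\qquad\text{for all $S\subseteq V$ with $|S|\le2$.}
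\end{equation}
Then there is a map $\phi\colon V(A)\to V$ that is the identity on $V$, is injective on every bag, and sends the edges of $A$ to distinct edges of $G$.
Moreover, $\Delta_2(\phi(A))\le2\beta n$.
\end{lemma}

\begin{proof}
Start with the identity on $V$ and map the free vertices in order.
At any time, the \emph{load} of $S\subseteq V$ is the number of edges of $A$ whose already mapped vertices have an image containing $S$.
We maintain that each $S$ with $|S|\le2$ has load at most $2(\beta n)^{3-|S|}$, and that each triple has load at most $1$.
This holds at the start.

Call $S$ \emph{full} if its load is at least $(\beta n)^{3-|S|}$.
For $|S|\le2$, the loads of the sets $S\cup\{u\}$ with $u\notin S$ sum to at most three times the load of $S$.
So at most $6\beta n$ of these sets are full.

Let $w$ be the next free vertex, and let $Z$ be the image of the already mapped vertices that share a bag with $w$.
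Then $|Z|\le2D$.
The edges in which $w$ is last are formed by $w$ and at most three pairs.
These pairs lie in one bag, so their images are distinct pairs in $Z$.
Let $\phi(w)=u$ be a common neighbour in $G$ of these images such that $u\notin Z$ and no set $S\cup\{u\}$ with $S\subseteq Z$ and $|S|\le2$ is full.
Such a vertex exists, since we exclude at most $2D+4D^2\cdot6\beta n<\alpha n$ candidates.

Only these sets $S\cup\{u\}$ gain load, and none of them was full.
A triple gains at most $1$, and a smaller set gains at most $\deg_A(w)\le D^2\le\beta n$.
Thus the bounds are maintained.
At the end, the bounds on triples and on pairs show that the edges have distinct images and that $\Delta_2(\phi(A))\le2\beta n$.
\end{proof}

\section{Packing Lemma}\label{sec:packing}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
If $3$ divides $\ell$, then $C_\ell$ is tripartite.
By Theorem~\ref{thm:erdos}, we can remove copies of $C_\ell$ until fewer than $\gamma n^3$ edges remain.
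So assume $\ell\ge100$.
We will find edge weights for a random walk that exactly compensate for the edges used to close it.

\step{Step 1: Connecting two pairs.}
Let $(a,b)$ and $(c,d)$ be ordered pairs, each of two distinct vertices.
There are at least $\frac n3\cdot\frac{2n}3\cdot\frac n3$ ordered triples $(z,x,y)$ with
\[
z\in N(ab)\cap N(cd),\qquad x\in N(bz),\qquad y\in N(xz)\cap N(cz).
\]
Discard those for which $(x,y)$ occurs in fewer than $n/1000$ of the triples.
The remaining set $T$ has size at least $(\frac2{27}-\frac1{1000})n^3\ge n^3/14$.
Choose $(z,x,y)\in T$ uniformly at random, and then choose $z'$ uniformly subject to $(z',x,y)\in T$.
Then $abzxyz'cd$ is a walk.
Both $(z,x,y)$ and $(z',x,y)$ are uniformly distributed on $T$, and each outcome has probability $O(n^{-4})$.

\step{Step 2: Weighting closed walks.}
Given $w\colon H\to[1/10,1]$, put $w(xy)=\sum_{z\in N(xy)}w(xyz)\ge n/15$.
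Let $m=\ell-4$, and give each walk $v_1\dotsm v_m$ the weight
\[
\prod_{i=1}^{m-2}w(v_iv_{i+1}v_{i+2})\Big/\prod_{i=2}^{m-2}w(v_iv_{i+1})=O(n^{3-m}).
\]
Summing out the vertices one at a time from both ends shows that
\begin{equation}\label{eq:stationary}
\text{the walks with $(v_i,v_{i+1},v_{i+2})=(e_1,e_2,e_3)$ have total weight $w(e)$,}
\end{equation}
for each $1\le i\le m-2$ and each ordering $(e_1,e_2,e_3)$ of an edge $e$.
Apply Step~1 with $(a,b)=(v_{m-1},v_m)$ and $(c,d)=(v_1,v_2)$, and divide the weight of $v_1\dotsm v_m$ among the closed walks $v_1\dotsm v_mzxyz'$ according to their probabilities.
Each of these has $\ell$ terms and receives weight $O(n^{3-\ell})$.

Consider one of the six new edge positions in the closed walk.
For some $j\in\{1,2,3\}$, it consists of $j$ entries of $(z,x,y)$ or of $(z',x,y)$, and $3-j$ vertices of the first or last edge of $v_1\dotsm v_m$.
By~\eqref{eq:stationary}, the walks in which these $3-j$ vertices take prescribed values have total weight at most $n^j$.
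The other $j$ vertices take prescribed values with probability at most $n^{3-j}/|T|\le14n^{-j}$.
So a given ordered edge occupies this position with total weight at most $14$.

An edge has six orderings.
Hence the closed walks through an edge $e$, counted with multiplicity, have total weight
\[
6(\ell-6)w(e)+\kappa_w(e),\qquad\text{where }0\le\kappa_w(e)\le6\cdot6\cdot14=504.
\]
Here $\kappa_w(e)$ is the contribution of the six new positions, and it is continuous in $w$.

\step{Step 3: The fixed point.}
Since $504\le\frac9{10}\cdot6(\ell-6)$, the map
\[
w\longmapsto 1-\frac{\kappa_w}{6(\ell-6)}
\]
sends the cube $[1/10,1]^H$ to itself.
By Brouwer's theorem it has a fixed point.
Use this $w$, and divide the weights of the closed walks by $6(\ell-6)$.
Every edge now receives total weight exactly $1$.

A given edge lies in $O(n^{\ell-4})$ closed walks with $\ell$ terms that repeat a vertex.
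Two given edges span at least four vertices, so they lie together in $O(n^{\ell-4})$ closed walks with $\ell$ terms.
In both cases the total weight is $O(1/n)$.
Discard the closed walks that repeat a vertex, and give each $\ell$-cycle the total weight of the closed walks that trace it.
Theorem~\ref{thm:kahn} now applies to the hypergraph whose vertices are the edges of $H$ and whose edges are the $\ell$-cycles of $H$.
The resulting matching is a family of edge-disjoint $\ell$-cycles that misses at most $\gamma|H|\le\gamma n^3$ edges.
\end{proof}

\section{Covering Lemma}\label{sec:covering}

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
Write $\gamma=\rho^3$ and choose $\beta$ with $\rho\ll\beta\ll\alpha,1/\ell$.
We first partition $R$ into paths with at most five vertices, so that each pair is an end of at most $8\rho n$ of them.

Let $B$ be the set of vertices of degree more than $\rho^2n^2$ in $R$, so $|B|\le3\rho n$.
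Remove paths $abvcd$ with $v\in B$ for as long as possible.
A removed path with end $ab$ uses an edge $abv$ with $v\in B$, so each pair is an end of at most $3\rho n$ of them.
Afterwards, for $v\in B$, the pairs forming an edge with $v$ make up a graph with no path of three edges, and there are at most $n$ of them.
Thus all degrees are now at most $\rho^2n^2$.

Call a pair \emph{heavy} if its codegree is now more than $\rho n$.
Each vertex is in at most $2\rho n$ heavy pairs.
Remove paths $axyb$ with $xy$ heavy for as long as possible.
A removed path with end $ax$ uses an edge $axy$ in which $ay$ or $xy$ is heavy, so each pair is an end of at most $4\rho n$ of them.
Afterwards each heavy pair has codegree at most $1$, so all codegrees are at most $\rho n$.
Taking each remaining edge as a path completes the partition.

Complete each path to an $\ell$-cycle with its own free vertices, of which there are at least two.
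The new edges form an $\ell$-template $A$ over the original vertex set $V$, whose bags are the vertex sets of the cycles.
Each new edge meets $V$ in a subset of an end of its path.
Hence $\deg_A(S)\le8\ell\rho n^{3-|S|}$ for all $S\subseteq V$ with $|S|\le2$, which gives~\eqref{eq:sparse}.
Apply Lemma~\ref{lem:embed} with $G=X$.
The images of the cycles are edge-disjoint $\ell$-cycles in $R\cup X$, and they cover $R$.
\end{proof}

\section{Absorbing Lemma}\label{sec:absorbing}

\subsection{Centres and switches}

We work in the abelian group generated by symbols $[x,y]$, for distinct vertices $x$ and $y$, subject only to $[y,x]=-[x,y]$.
For a triple $t=xyz$, put
\[
\partial_yt=[y,x]+[y,z]=[y,z]-[x,y].
\]
A \emph{centring} of a $3$-graph $F$ chooses a \emph{centre} $c(e)\in e$ for each edge $e$.
Its \emph{boundary} is $\partial F=\sum_{e\in F}\partial_{c(e)}e$.
If we centre each edge of a cycle at its middle vertex, then the sum telescopes and the boundary is zero.
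There is a partial converse.

\begin{lemma}\label{lem:tours}
If $F$ has a centring with boundary zero, then $F$ is an edge-disjoint union of tours.
\end{lemma}

\begin{proof}
Among the edges containing a pair $xy$, equally many are centred at $x$ and at $y$.
Match the former with the latter, for every pair.
An edge $xyz$ with centre $y$ is then matched once through $xy$ and once through $yz$.
Its partner through $yz$ is an edge $yzw$ with centre $z$, from which we continue through $zw$, and so on.
Following the matchings in this way splits $F$ into tours.
\end{proof}

A \emph{switch on a triple $t$} is an element $\partial_ct-\partial_{c'}t$ with $c,c'\in t$.
It records the effect of changing a centre.
The negative of a switch is again a switch.

\begin{lemma}\label{lem:switch}
If all degrees of $F$ are divisible by $3$, then the boundary of any centring of $F$ is a sum of switches on triples in $V(F)$.
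These triples need not be edges of $F$.
\end{lemma}

\begin{proof}
We may assume $F\ne\varnothing$, so $F$ has at least four vertices.
We compute modulo the subgroup generated by the switches on triples in $V(F)$.
Fix a vertex $r$, and put $g(x)=[r,x]$ for $x\ne r$.
For distinct $x,y\ne r$, the relation $\partial_x(rxy)\equiv\partial_r(rxy)$ reads
\[
[x,y]\equiv2g(x)+g(y).
\]
Adding the same relation for $[y,x]$ gives $3g(x)+3g(y)\equiv0$.
There are at least three vertices other than $r$, so all the elements $3g(x)$ are congruent to one element $\theta$, and $2\theta\equiv0$.
Put $g(r)=\theta$, so that $3g(r)\equiv\theta$ as well.
Then every triple satisfies
\[
\partial_y(xyz)\equiv g(x)+g(y)+g(z)+\theta.
\]
Indeed, for a triple avoiding $r$ we substitute the formula for $[y,x]$ and $[y,z]$, and for a triple containing $r$ we move the centre to $r$.
Summing over the edges of $F$,
\[
\partial F\equiv\sum_x\deg_F(x)g(x)+|F|\theta\equiv\sum_x\frac{\deg_F(x)}3\,\theta+|F|\theta=2|F|\theta\equiv0.\qedhere
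\]
\end{proof}

The \emph{cone} over $t=xyz$ with apex $u\notin t$ consists of the three triples $uxy$, $uyz$, $uzx$.
These are the edges of the walk $yzuxy$, and centring each at its middle vertex gives the boundary $[x,y]-[y,z]=-\partial_yt$.
By symmetry,
\begin{equation}\label{eq:cone}
\text{for each $c\in t$, a cone over $t$ has a centring with boundary $-\partial_ct$.}
\end{equation}
Comparing two such centrings, we see that a switch on $t$ is a sum of switches on the edges of any cone over $t$.

\subsection{Absorbing a single remainder}

\begin{lemma}\label{lem:local}
Let $\ell\ge7$.
For every divisible $3$-graph $F$ there is a $3$-graph $A_F$, degenerate over $V(F)$, such that $A_F$ and $A_F\cup F$ are both decomposable.
\end{lemma}

\begin{proof}
Assume $F\ne\varnothing$.
We build $A_F$ by repeatedly adding isolated vertices, cones with a new apex, and walks whose inner vertices are new and distinct.
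Each added edge contains a new vertex, and each new vertex has degree at most $3$ when it is added.
So the result is degenerate over $V(F)$.

\step{Step 1: Cancelling the boundary.}
Centre $F$ arbitrarily.
By Lemma~\ref{lem:switch}, we can write $\partial F=\sum_i(\partial_{c_i}t_i-\partial_{c'_i}t_i)$.
For each $i$, add a cone over $t_i$ with a new apex, and use~\eqref{eq:cone} to centre it with boundary $-\partial_{c'_i}t_i$.
Complete each of its three edges with new vertices to an $\ell$-cycle, in which the chosen centre is the middle vertex of that edge.
Centre the other edges of these cycles at their middle vertices too.
The union $T$ of all the cycles is decomposable and has boundary zero.

Now recentre the $i$th cone so that its boundary is $-\partial_{c_i}t_i$, for every $i$.
This changes the boundary of $T$ to $-\partial F$.
By Lemma~\ref{lem:tours}, $F\cup T$ is an edge-disjoint union of tours.

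\step{Step 2: Forming one tour.}
Two edge-disjoint tours that pass through the same ordered pair can be spliced there into one.
Add two new vertices $x,y$.
For each of our tours, take consecutive vertices $a,b$ on it and add an $\ell$-cycle $abuxyu_1\dotsm u_{\ell-5}$, where $u,u_1,\dots,u_{\ell-5}$ are new.
Include these cycles in $T$, which remains decomposable.
After splicing, $R=F\cup T$ is a single tour $r_1\dotsm r_m$, and $\ell$ divides $m$.

\step{Step 3: The ladder.}
Add $m/\ell$ cycles of length $\ell$ on new vertices, which share two consecutive vertices and are otherwise disjoint.
Their union $R'$ is decomposable, and it is a tour $s_1\dotsm s_m$.
For each $i$ modulo $m$, add two paths with new inner vertices:
\begin{itemize}
\item a path $P_i$ with $3$ edges from $(r_i,r_{i+1})$ to $(s_{i-1},s_i)$, and
\item a path $Q_i$ with $\ell-4\ge3$ edges from $(s_i,s_{i+1})$ to $(r_i,r_{i+1})$.
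\end{itemize}
Let $Q$ be the union of all the $P_i$ and $Q_i$.
The edge $r_ir_{i+1}r_{i+2}$, followed by $P_{i+1}$ and $Q_i$, is an $\ell$-cycle, and these cycles decompose $R\cup Q$.
The edge $s_{i-1}s_is_{i+1}$, followed by $Q_i$ and $P_i$, is an $\ell$-cycle, and these cycles decompose $R'\cup Q$.
Hence $A_F=T\cup(R'\cup Q)$ and $A_F\cup F=(R\cup Q)\cup R'$ are both decomposable.
\end{proof}

\subsection{Proof of the Absorbing Lemma}\label{sec:omni}

We will let neighbouring edges of $X$ share small $3$-graphs, called \emph{tokens}.
Once $L$ is known, we hand each token to one of its two owners, so that every edge of $X$ holds a divisible $3$-graph.
We use the following observation.
\begin{enumerate}[$(*)$]
\item Suppose that any two consecutive members of a list $e_1,\dots,e_k$ share $q$ tokens, and that $a_1+\dots+a_k\equiv0\pmod q$.
Then the tokens can be handed out so that the number received by each $e_i$ is congruent to $a_i$ modulo $q$.
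\end{enumerate}
Indeed, of the tokens shared by $e_i$ and $e_{i+1}$, give $(a_1+\dots+a_i)\bmod q$ to $e_i$ and the others to $e_{i+1}$.

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
Let $V$ be the vertex set, and order it linearly.

\step{Step 1: The template.}
There are two kinds of tokens, and every token has its own free vertices.
\begin{itemize}
\item An \emph{$(x,y)$-token}, for $x<y$ in $V$, is obtained from an $\ell$-cycle on free vertices by replacing one vertex with $x$ in one of its edges and with $y$ in its other two.
List the edges of $X$ that contain $xy$, and let any two consecutive ones share three $(x,y)$-tokens.
\item A \emph{counting token} is an $(\ell+1)$-cycle on free vertices.
List all edges of $X$, and let any two consecutive ones share $\ell$ counting tokens.
\end{itemize}
All free vertices of tokens have degree $3$.
For $e\in X$, let $J_e$ be the union of $e$ and the at most $18+2\ell$ tokens that it shares.
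For each $e$ and each divisible $F\subseteq J_e$, add the $3$-graph $A_F$ from Lemma~\ref{lem:local}, on its own new free vertices.
Let the bag $B_e$ consist of the vertices of $J_e$ and of the $3$-graphs $A_F$ added for $e$.
Then $B_e\cap V=e$.
Only boundedly many isomorphism types of $F$ occur, so we can ensure $|B_e|\le D$ for some $D=D(\ell)$.

Let $A^*$ be the union of all tokens and all the $A_F$.
With the free vertices of the tokens ordered before those of the $A_F$, it is a $D$-template over $V$.

\step{Step 2: The embedding.}
Choose $\beta$ with $p\ll\beta\ll\alpha,1/D$.
For $S\subseteq V$ with $|S|\le2$, each edge of $A^*$ containing $S$ lies in a bag $B_e$ with $S\subseteq e$.
Therefore
\[
\deg_{A^*}(S)\le D^3\deg_X(S)\le2pD^3n^{3-|S|}\le(\beta n)^{3-|S|}.
\]
Take $\phi$ from Lemma~\ref{lem:embed} and put $A=\phi(A^*)\subseteq G$, so that $\Delta_2(A)\le2\beta n\le\alpha n$.

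Let $L\subseteq X$ be divisible.
The map $\phi$ is injective on bags and sends the edges of $A^*\cup L$ bijectively to those of $A\cup L$.
So it suffices to decompose $A^*\cup L$ into $\ell$-cycles that each lie in a bag.

\step{Step 3: Handing out the tokens.}
Centre $L$ arbitrarily.
By Lemma~\ref{lem:switch}, $\partial L$ is a sum of switches.
Any three pairs have a common neighbour in $X$, so $X$ contains a cone over every triple in $V$.
By the observation after~\eqref{eq:cone}, we can therefore write $\partial L=\sum_{e\in X}s_e$, where $s_e$ is a sum of switches on $e$.
Put
\[
a_e=\begin{cases}\partial_{c(e)}e-s_e&\text{if $e\in L$,}\\-s_e&\text{if $e\in X\setminus L$.}\end{cases}
\]
Then $a_e$ is an integer combination of the three symbols $[x,y]$ with $x<y$ in $e$, and $\sum_{e\in X}a_e=0$.
So by~$(*)$ we can hand out the $(x,y)$-tokens, for all $x<y$, such that the number received by each $e\supseteq xy$ is congruent modulo $3$ to the coefficient of $[x,y]$ in $a_e$.
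As $\ell$ divides $|L|$, we can also hand out the counting tokens such that, modulo $\ell$, each $e\in L$ receives $-1$ of them and every other edge receives $0$.

Let $F_e\subseteq J_e$ consist of the tokens received by $e$, together with $e$ itself if $e\in L$.
We claim that $F_e$ is divisible.
An $(x,y)$-token has $\ell$ edges and a counting token has $\ell+1$, so $\ell$ divides $|F_e|$.
For the degrees, let $\one_S\in(\mathbb Z/3\mathbb Z)^V$ be the indicator vector of $S$, and let $\pi$ be the homomorphism with $\pi[x,y]=\one_x-\one_y$.
Modulo $3$, the degree vector of an $(x,y)$-token is $\pi[x,y]$.
Thus the tokens in $F_e$ have degree vector $\pi(a_e)$.
For every triple $t=xyz$ we have
\[
\pi(\partial_yt)=2\cdot\one_y-\one_x-\one_z=-\one_t,
\]
whichever vertex is the centre.
So $\pi$ vanishes on switches, and $\pi(a_e)$ is $-\one_e$ if $e\in L$ and $0$ otherwise.
In both cases all degrees of $F_e$ are divisible by $3$, which proves the claim.

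The $F_e$ partition the union of $L$ and the tokens.
For each $e\in X$, decompose $F_e\cup A_{F_e}$, and decompose each other $A_F$ added for $e$ by itself.
All the cycles obtained for $e$ lie in $B_e$, and together these cycles decompose $A^*\cup L$.
\end{proof}

\section{Final remarks}\label{sec:final}

The codegree conditions in~\cite{PS} for Euler tours, and for decompositions into cycles of arbitrary lengths, are deduced there from the case $\ell=9$ of Theorem~\ref{thm:main}.
Those deductions apply unchanged.

The Covering and Absorbing Lemmata hold for every $\ell\ge7$, and the lower bound for every $\ell\ge4$.
A positive answer to the following question would therefore give $\delta_{C_\ell}=2/3$ for all $\ell\ge7$.

\begin{quest}
Let $7\le\ell<100$ be not divisible by $3$.
Does every $3$-graph on $n$ vertices with minimum codegree at least $2n/3$ contain edge-disjoint $\ell$-cycles covering all but $o(n^3)$ of its edges?
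\end{quest}

\end{document}
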